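\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{Positive Formulas for Mock Theta Functions and Inequalities for the $M_2$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an integral mock theta function of weight $\frac12$ has non-negative coefficients if and only if it is a finite sum of manifestly positive theta products and Appell--Lerch sums. A similar formula exists when finitely many coefficients are negative. It follows that every true inequality between $M_2$-rank counts, for any modulus and on any arithmetic progression, is a consequence of a single $q$-series identity. This answers a question of Jennings-Shaffer and Reihill. The multiplicities in the identity are integers, so the difference of the two sides of the inequality counts vector partitions. The same holds for Dyson's rank and for the crank.
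\end{abstract}

\maketitle

\section{Introduction}

This article concerns inequalities between partition statistics and the kind of proof they can have. The rank of a partition, due to Dyson \cite{Dyson}, is its largest part less its number of parts. For partitions in which no odd part repeats, the $M_2$-rank of Berkovich and Garvan \cite{BG} is defined in the same way, except that the largest part is first halved and rounded up. We write $N2(r,m,n)$ for the number of such partitions of $n$ whose $M_2$-rank is $r$ modulo $m$. For instance, the partitions $7$, $6+1$, $5+2$, $4+3$, $4+2+1$, $3+2+2$, and $2+2+2+1$ have $M_2$-ranks $3,1,1,0,-1,-1,-3$. Thus $N2(0,3,7)=3$ and $N2(1,3,7)=2$.

There are two standard ways to compare these numbers. The first is to write the generating function of a difference so that no minus sign appears. A formula of Lovejoy and Osburn \cite{LO} can be put in the form
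\begin{equation}\label{EqExample}
\sum_{n\ge0}\big(N2(0,3,3n+1)-N2(1,3,3n+1)\big)q^n
=\sum_{j,k\in\Z}q^{6j^2+3j+3k^2+k}\prod_{n\ge1}\frac1{1-q^{4n}}.
\end{equation}
This proves an inequality, and it also tells us what the difference counts. Mao \cite{Mao} proved many inequalities by $q$-series methods and conjectured others, among them
\begin{equation}\label{EqMao}
N2(0,6,n)+N2(1,6,n)>N2(2,6,n)+N2(3,6,n).
\end{equation}
The same methods settled parts of these conjectures in \cite{AIS,BS}.

The second way is the circle method, which Bringmann \cite{Bringmann} applied to Dyson's rank. Jennings-Shaffer and Reihill \cite{JR} developed it for the $M_2$-rank. Combining explicit error terms with machine checks of up to several thousand initial values, they proved \eqref{EqMao}, the rest of Mao's conjectures, and many further inequalities for moduli up to $10$. Their article ends by asking which of these inequalities have $q$-series proofs.

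The two methods also compete in the study of infinite products. The signs of the Rogers--Ramanujan continued fraction were found asymptotically in \cite{RS} and then by dissection in \cite{Andrews}. Recent examples of the two approaches are \cite{BBHK} and \cite{JYZ}, and both are automated in \cite{JU}. In these works positive formulas are found case by case. The general theory gives dissections with terms of both signs, such as the long formulas modulo $7$ in \cite{JS}, and the individual terms can be exponentially larger than their sum.

For rational functions there is a general answer. By a theorem of Soittola \cite{Soittola}, a rational series with non-negative integer coefficients and a dominant pole can be built from polynomials without subtraction. We prove a theorem of this kind for mock theta functions, and no hypothesis on the poles is needed. For the $M_2$-rank it gives the following. The three kinds of series named here are defined in Section 2, and each is visibly a generating function of vector partitions.

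\begin{theorem}\label{ThmRank}
Let $c_0,\dotsc,c_{m-1}$ be integers with sum zero, let $0\le j<k$ be integers, and set
\[
D(n):=\sum_{r=0}^{m-1}c_rN2(r,m,kn+j).
\]
Then $D(n)\ge0$ for all $n\ge0$ if and only if $\sum_{n\ge0} D(n)q^{kn+j-\frac18}$ is a finite sum of positive products and positive Appell sums. If $D(n)\ge0$ for all large $n$, then $\sum_{n\ge0}\max(D(n),0)q^{kn+j-\frac18}$ is a finite sum of positive products, positive Appell sums, and positive remainders. The same statements hold for Dyson's rank and for the crank, with $\frac18$ replaced by $\frac1{24}$.
\end{theorem}

So all the inequalities of \cite{JR} have $q$-series proofs, as does every other true inequality of their type. This is an existence theorem. The identities it produces are in general very long, and we do not write them out.

\section{Preliminaries and Statement of Main Results}

Throughout, $\tau$ lies in the upper half-plane $\mathcal H$, $y:=\operatorname{Im}\tau$, and $q^\nu:=\exp(2\pi i\nu\tau)$. We use the usual $q$-Pochhammer symbols. For positive rational numbers $a$, $b$, and $m$ we set
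\begin{gather*}
\eta_m:=q^{\frac m{24}}(q^m;q^m)_\infty,\qquad
\eta_{a,b}:=q^{\frac{(a-b)^2}{8(a+b)}-\frac{a+b}{24}}(q^a,q^b;q^{a+b})_\infty,\\
\theta_{a,b}:=\sum_{n\in\Z}q^{\frac{a+b}2\left(n+\frac{a-b}{2(a+b)}\right)^2}
=q^{\frac{(a-b)^2}{8(a+b)}}(-q^a,-q^b,q^{a+b};q^{a+b})_\infty .
\end{gather*}
We abbreviate $\eta:=\eta_1$, $\Delta:=\eta^{24}$, and $\varphi:=\theta_{1,1}$. For rational $\nu>0$ and an integer $D\ge3$,
\begin{equation}\label{EqMonomial}
\theta_{\nu D(D+2),\nu D(D-2)}=\sum_{n\in\Z}q^{\nu(1+Dn)^2}.
\end{equation}
So a theta series can have any positive rational leading exponent and have parameters divisible by any given integer.

A \emph{positive product} is a finite product of factors $\theta_{a,b}$, $1/\eta_{a,b}$, and $1/\eta_m$. It counts tuples of integers and of partitions whose parts lie in given residue classes. For example, $q^{\frac7{24}}$ times \eqref{EqExample} is $\theta_{3,9}\theta_{2,4}/\eta_4$.

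For $0<a,b\le\frac m2$ with $a+b<m$ we set
\[
\Lambda_{a,b,m}:=q^{\frac{a(m+2b-a)}{2m}}\sum_{n\in\Z}\frac{q^{\frac{mn(n+1)}2+bn}}{1-q^{mn+a}}.
\]
Expanding the denominators and pairing $n$ with $-n-1$ gives
\begin{equation}\label{EqLambda}
\Lambda_{a,b,m}=q^{\frac{a(m+2b-a)}{2m}}\sum_{n,k\ge0}q^{\frac{mn(n+1)}2+bn+k(mn+a)}
\left(1-q^{n(m-2b)+k(m-2a)+m-a-b}\right).
\end{equation}
A \emph{positive Appell sum} is a series $P\Lambda_{a,b,m}/\eta_d$, where $P$ is a positive product and $a,b,m\in d\Z$. The last factor in \eqref{EqLambda} cancels one factor of $\eta_d$. Each term therefore counts partitions into multiples of $d$ with one part size forbidden.

A \emph{positive remainder} is a series $P^2Q-2P+q^\nu$, where $P=q^\nu(1+P_0)$ and $Q=q^{-\nu}(1+Q_0)$ are positive products with leading terms $q^\nu$ and $q^{-\nu}$. Here $P_0$ and $Q_0$ count all tuples but the trivial one, and
\begin{equation}\label{EqRemainder}
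P^2Q-2P+q^\nu=q^\nu\big(P_0^2+(1+P_0)^2Q_0\big).
\end{equation}

Modular forms and functions are always on congruence subgroups and may have poles at the cusps. Let $\beta(x):=\int_x^\infty u^{-\frac12}\exp(-\pi u)\,du$. For rational $t>0$ and integers $r$ and $M>0$, put
\[
S_{t,r,M}:=\frac12\sum_{n\equiv r\ (\mathrm{mod}\ M)}\sgn(n)\,\beta(4tn^2y)\,q^{-tn^2}.
\]
As in \cite{Zagier,Zwegers}, a $q$-series $f$ is a \emph{mock theta function} if some finite sum $\widehat f=f+\sum c_iS_{t_i,r_i,M_i}$ is a harmonic Maass form of weight $\frac12$. Modular forms of weight $\frac12$ are included. We call $f$ \emph{integral} if its coefficients and the $c_i$ are integers. Both notions are preserved by rescaling $\tau$ by a positive rational number and by restricting the exponents to an arithmetic progression. Our main results are as follows.

\begin{theorem}\label{ThmMain}
An integral mock theta function has non-negative coefficients if and only if it is a finite sum of positive products, positive Appell sums, and series $\frac12\theta_{t,t}$.
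\end{theorem}

\begin{theorem}\label{ThmEventual}
Suppose $f$ is an integral mock theta function with only finitely many negative coefficients, and let $f^+$ be $f$ with its negative terms deleted. Then $f^+$ is a finite sum of positive remainders and of series as in Theorem \ref{ThmMain}.
\end{theorem}

The series $\frac12\theta_{t,t}$ can occur only when $f$ has a non-zero constant term.

We now collect the functions and facts used in the proofs. Suppose $0<r<M$ and $2r\ne M$, and put $m:=2tM^2$ and $c:=2tM\min(r,M-r)$. Let $(a,b)$ be $(c,\frac m2)$ if $2r<M$ and $(\frac m2,c)$ otherwise, so that $\frac12+\frac{a-b}m=\frac rM$. We define
\begin{equation}\label{EqMu}
\mu_{t,r,M}:=\frac{\Lambda_{a,b,m}}{\theta_{b,m-b}}\ \in\ q^{c-\frac{c^2}{2m}}\,\Z[[q^{tM}]].
\end{equation}
Substituting into the definition of the completed function $\widetilde\mu$ of \cite[Theorem 1.11]{Zwegers} gives
\[
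\mu_{t,r,M}+S_{t,r,M}=-q^{-\frac{(a-b)^2}{2m}}\,\widetilde\mu\left(a\tau,b\tau+\tfrac12;m\tau\right).
\]
Hence $\mu_{t,r,M}$ is an integral mock theta function. Since $S_{t,-r,M}=-S_{t,r,M}$, the sum $\mu_{t,r,M}+\mu_{t,M-r,M}$ is modular, and $S_{t,r,M}=0$ when $M\mid2r$.

It follows that every mock theta function is a modular form plus a linear combination of the series \eqref{EqMu}. Spaces of modular forms have bases with integer coefficients \cite[Theorem 3.52]{Shimura}. Applying a $\Q$-linear projection $\C\to\Q$ to the coefficients, we see that every mock theta function with rational coefficients has a positive multiple that is integral.

Let $f$ be a modular form or a mock theta function, and let $\gamma\in\mathrm{SL}_2(\Z)$ send $\infty$ to the reduced fraction $\frac hk$. The \emph{pole order} $\omega(f,\frac hk)$ is the least $\omega\ge0$ with $\widehat f|\gamma=O(|q|^{-\omega})$ as $y\to\infty$. The series $S_{t,r,M}$ grow only polynomially as $y\to0$, so
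\begin{equation}\label{EqGrowth}
\log^+\left|f\left(\tfrac hk+iy\right)\right|=\frac{2\pi\,\omega(f,\frac hk)+o(1)}{k^2y}\qquad\mbox{as }y\to0 .
\end{equation}
We write $\omega(f):=\omega(f,0)$, and we call the cusp $\frac hk$ odd or even according to the parity of $k$. The function $\eta_m$, for integral $m$, vanishes at $\frac hk$ to order $\gcd(k,m)^2/24m$.

We quote two known results. The first is the leading term of the circle method \cite{RZ,Bringmann}. Under its hypotheses the Farey arcs with denominator at least $2$ contribute at most half the exponent.

\begin{lemma}\label{LemCircle}
Suppose $f$ has real coefficients, its exponents lie in one class modulo $1$, $\omega(f)>0$, and $\omega(f,r)\le\omega(f)$ for all $r\in\Q$. Then the coefficient of $q^\nu$ is asymptotic to $K\nu^s\exp\big(4\pi\sqrt{\omega(f)\nu}\big)$ for constants $s$ and $K\neq0$. The sign of $K$ is that of $f(iy)$ for small $y$.
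\end{lemma}

The second is due to Krivine \cite{Krivine}; see \cite[Theorem 4.1]{ST} for this form.

\begin{lemma}\label{LemKrivine}
Let $A$ be a commutative $\Q$-algebra. Suppose $T\subset A$ contains $\Q_{\ge0}$, is closed under sums and products, and satisfies $\Z+T=A$. Then the ring homomorphisms $A\to\mathbb R$ that are non-negative on $T$ form a compact set, and every element of $A$ that is strictly positive on this set lies in $T$.
\end{lemma}

The article proceeds as follows. In Section 3 we show that modular functions with integer coefficients can be bounded by means of identities between infinite products, although these products need not be positive. In Section 4 we make them positive by repeated dissection at a fixed level. In Section 5 we cut a mock theta function into pieces governed by the cusp $0$, and we treat the modular pieces. Section 6 proves Theorems \ref{ThmMain} and \ref{ThmEventual}, Section 7 returns to ranks, and Section 8 has some remarks.

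\section{Identities Relevant to Infinite Products}

In this section and the next, all parameters of $\theta_{a,b}$, $\eta_{a,b}$, and $\eta_m$ are integers. Let $\cP$ be the set of finite sums of positive products with such parameters. Let $\cU$ be the multiplicative group generated by the $\eta_m$ and $\eta_{a,b}$, and let $\cC$ be the set of finite sums of elements of $\cU$. We put $U\big(\sum c(\nu)q^\nu\big):=\sum_{n\in\Z}c(2n)q^n$. Comparing products shows that
\begin{equation}\label{EqBasic}
\theta_{a,b}=\frac{\eta_{a+b}\,\eta_{2a,2b}}{\eta_{a,b}},\qquad
\theta_{m,3m}=\frac{\eta_{2m}^2}{\eta_m},\qquad
\eta^2=\eta_m^2\prod_{a=1}^{m-1}\eta_{a,m-a}.
\end{equation}
In particular $\theta_{a,b}\in\cU$.

\begin{lemma}\label{LemClosure}
We have $1/(\theta_{a,b}\eta^2)\in\cP$ and $U\cP\subset\cP$. If $g\in\cC$, then $g/\eta^n\in\cP$ for all large $n$.
\end{lemma}
\begin{proof}
By the third identity in \eqref{EqBasic}, $\eta_m/\eta^2$ and $\eta_{a,b}/\eta^2$ lie in $\cP$. This gives the first and last claims.

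The first two identities let us rewrite a positive product so that its denominators have even parameters. Splitting the index of summation modulo $4$ writes $\theta_{a,b}$ as a sum of four series $\theta_{a',b'}$ with $a',b'\ge0$ even, where $\theta_{0,m}=2\theta_{m,3m}$. So every element of $\cP$ is a sum of series $P(2\tau)$ with $P\in\cP$ a positive product. The exponents of $P$ lie in one class modulo $1$, so $U$ sends $P(2\tau)$ to $P$ or to $0$.
\end{proof}

We use the functions
\[
W:=\frac{\varphi^4}{\eta^4\eta_{1,1}^2},\qquad
\lambda:=\frac{\theta_{2,6}^4}{\varphi^4},\qquad
\kappa:=\sqrt{\lambda(2\tau)}=q+\dotsb,\qquad
x:=\frac{\kappa}{W(2\tau)}=\frac{\eta_{2,2}^{10}}{\eta_{4,4}^8}.
\]
Here $16\lambda$ is the square of the elliptic modulus. The identities of Jacobi and Landen read
\begin{equation}\label{EqLanden}
W=1+16\lambda W,\qquad \lambda=\frac{\kappa}{(1+4\kappa)^2},\qquad W=W(2\tau)^2(1+4\kappa)^4 .
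\end{equation}
Both $\lambda$ and $W$ are Hauptmoduln for $\Gamma_0(4)$. The poles of $\lambda$ are the cusps with denominator $2$ modulo $4$. The poles of $W$ are the odd cusps, and they have order $\frac14$. The function $x$ is invariant under $\Gamma_0(8)$ and odd in $q$. Its reciprocal has pole order $\frac18$ at odd cusps and at most $1$ at even cusps.

For $0\le i\le a$ we have $\lambda^iW^a\in\eta^{-4a}\cP$. The first identity in \eqref{EqLanden} gives $W-1\in\cP$ and
\begin{equation}\label{EqMonotone}
\lambda^iW^a-\lambda^{i+1}W^a=\lambda^iW^{a-1}+15\lambda^{i+1}W^a\in\cP\qquad\mbox{for }0\le i<a .
\end{equation}

Repeatedly separating even and odd exponents raises the level of a modular function. To avoid this we use $x$ in place of $q$. For $\epsilon\in\{0,1\}$ set $T_\epsilon g:=U(x^{-\epsilon}g)$. For a word $w=\epsilon_0\dotsm\epsilon_{n-1}$ set $T_w:=T_{\epsilon_{n-1}}\dotsm T_{\epsilon_0}$. These operators preserve modular functions on $\Gamma_1(N)$ when $8\mid N$. By Lemma \ref{LemClosure},
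\[
\frac1x=\left(\frac{\varphi^6}{\theta_{2,6}^2\,\eta^4\,\eta_{1,1}^2}\right)(2\tau)\in\cP .
\]
So the operators also preserve $\cP$ and non-negativity of coefficients. If $g$ has integer exponents, then $g=(T_0g)(2\tau)+x\cdot(T_1g)(2\tau)$. Iterating,
\begin{equation}\label{EqDissect}
g=\sum_{|w|=n}x_w\cdot(T_wg)(2^n\tau),\qquad x_w:=\prod_{s<n}x(2^s\tau)^{\epsilon_s}.
\end{equation}
Since $\eta^2=\eta_{1,1}\eta_{2,2}\eta_{4,4}\dotsm\eta_{2^n,2^n}\eta_{2^{n+1}}^2$, we have $x_w/\eta^{20}\in\cP$ for every word $w$.

By \eqref{EqLanden}, $\lambda^iW^a=\kappa^i(1+4\kappa)^{4a-2i}W(2\tau)^{2a}$. Thus for $0\le i\le a$,
\begin{equation}\label{EqStep}
T_\epsilon(\lambda^iW^a)=W^{2a+\epsilon}\sum_{l=0}^{2a}4^{2l+\epsilon-i}\binom{4a-2i}{2l+\epsilon-i}\lambda^l .
\end{equation}
We write $a(w)$ for the result of applying $a\mapsto2a+\epsilon$ along the letters of $w$. The next proposition says that one extra factor $W$ eventually outweighs any constant.

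\begin{proposition}\label{PropGain}
Let $a\ge2$ and $K\ge0$ be integers, and let $\epsilon_0\epsilon_1\dotsm$ be an infinite word. Suppose either that $e=0$ and infinitely many letters are $1$, or that $e=1$ and all letters are $0$. Then $T_w(\lambda^eW^a-K\lambda^eW^{a-1})\in\cP$ for every sufficiently long prefix $w$.
\end{proposition}
\begin{proof}
Let $a_s$ and $a_s'=a_s-2^s$ be the exponents obtained from $a$ and $a-1$ after $s$ letters. Then $0<a_s'<2^sa$. By \eqref{EqStep}, for $|w|=n$,
\[
T_w(\lambda^eW^a)=W^{a_n}\sum_{i_1,\dotsc,i_n}\lambda^{i_n}\prod_{s<n}4^{m_s}\binom{4a_s-2i_s}{m_s},
\]
where $i_0:=e$, $0\le i_s\le a_s$, and $m_s:=2i_{s+1}+\epsilon_s-i_s\ge0$. The same formula with $a'_s$ gives $T_w(\lambda^eW^{a-1})$.

Consider a non-zero term of the second sum. Replacing $a_s'$ by $a_s$ multiplies its $s$th binomial coefficient by at least $(a_s/a_s')^{m_s}\ge(1+\frac1a)^{m_s}$. Moreover,
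\[
\sum_{s<n}2^sm_s=2^ni_n+\sum_{s<n}2^s\epsilon_s-e,
\]
and $\sum m_s$ is at least the binary digit sum of this number. That digit sum is at least $\sum_{s<n}\epsilon_s$ when $e=0$, and at least $n$ when $e=1$. So for large $n$ each coefficient in the first sum is at least $K$ times the corresponding one in the second. As $W-1\in\cP$, the claim follows.
\end{proof}

We now turn to a general level $N$, taken to be a multiple of $24$. Let $Z$ be the set of cusps $\frac hk$ of $X_1(N)$ with $\gcd(k,N)=1$, and put $X^\circ:=Y_1(N)\cup Z\cup\{\infty\}$. Let $\cA$ be the ring of modular functions on $\Gamma_1(N)$ that are regular on $X^\circ$ and have integer coefficients.

We identify $\tau\in Y_1(N)$ with the elliptic curve $\C/(\Z+N\tau\Z)$ together with the point $\tau$. Up to an affine change independent of $a$, the Weierstrass function of this curve takes at $a\tau$ the value
\[
\wp_a:=\sum_{n\in\Z}\frac{q^{a+Nn}}{(1-q^{a+Nn})^2}.
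\]
With $[a]:=\eta_{a,N-a}$, the classical product formula for a difference of two such values is
\begin{equation}\label{EqWp}
\wp_a-\wp_b=\eta_N^4\frac{[b+a][b-a]}{[a]^2[b]^2}=q^a+\dotsb\qquad\mbox{for }1\le a<b\le\tfrac N2 .
\end{equation}
For $1\le a<b<c\le\frac N2$ set $\rho_{a,b,c}:=(\wp_a-\wp_b)/(\wp_a-\wp_c)$. By \eqref{EqWp}, both $\rho_{a,b,c}$ and $1-\rho_{a,b,c}$ lie in $\cU$. We also set $\delta:=1-\rho_{1,2,3}=q+\dotsb$.

At a cusp $\frac hk$ with $\gcd(k,N)=d$, the pair degenerates to a Tate curve $\C^\times/\mathsf q^\Z$ with a point $\zeta\mathsf q^{\pm h/d}$, where $\zeta$ is a root of unity. The cusps in $Z$ correspond to the points $\exp(2\pi is/N)$ with $s\in(\Z/N\Z)^\times/\pm1$, and $s=1$ is the cusp $0$. There the $\rho_{a,b,c}$ are evaluated by replacing $\wp_a$ with $\csc^2(\pi as/N)$. In particular $\rho_{a,b,c}^{\pm1}\in\cA$.

Over $\Q$, rings of modular functions are known to be generated by modular units \cite{KY,Streng}. We need a version over $\Z$ that also controls the cusps.

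\begin{proposition}\label{PropGenerate}
The ring $\cA$ is generated over $\Z$ by the $\rho_{a,b,c}^{\pm1}$. Consequently $\cA$ is spanned over $\Z$ by $\cU\cap\cA$, and an element of $\cA$ that vanishes at $0$ vanishes on all of $Z$.
\end{proposition}
\begin{proof}
Let $G$ be the group generated by the $\rho_{a,b,c}$, and let $\mathcal O$ be the ring it generates. By \eqref{EqWp} with $a=1$, and since $[N-b]=[b]$, the class of $[b+1][b-1]/[b]^2$ modulo $G$ is independent of $b$ for $2\le b\le N-2$. So $[b]\equiv u_0u_1^bu_2^{b(b-1)/2}$ modulo $G$ for some $u_0,u_1,u_2\in\cU$. Then \eqref{EqWp} gives
\[
\wp_a-\wp_b\equiv\eta_N^4u_0^{-2}(u_2u_1^{-2})^a\pmod G .
\]
Hence $1-\rho_{a,b,c}\in\delta^{b-a}G$. Every element of $\mathcal O$ is therefore congruent to its constant term modulo $\delta\mathcal O$, which shows that
\begin{equation}\label{EqSaturate}
\mathcal O[\delta^{-1}]\cap\Z[[q]]=\mathcal O .
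\end{equation}

Put the curve in Tate normal form $Y^2+(1-C)XY-BY=X^3-BX^2$, with marked point $(0,0)$. Let $\psi_k\in\Z[B,C]$ be the value of the $k$th division polynomial at this point \cite[Section 2.1]{Streng}. The $k$th multiple of the point has abscissa $X_k=-\psi_{k+1}\psi_{k-1}/\psi_k^2$. We have $\psi_1=1$, $\psi_2=-B$, and
\[
X_1=0,\qquad X_2=B,\qquad X_3=C,\qquad X_4=B(B-C)/C^2 .
\]
It follows that
\begin{equation}\label{EqTate}
C=-\delta\rho_{1,2,3}\,\rho_{1,3,4},\qquad B=\rho_{1,2,3}\,C .
\end{equation}
Thus $X_k\in-\delta G$ for $2\le k\le N-2$. By induction $\psi_2,\dotsc,\psi_{N-1}$ are units of $\mathcal O[\delta^{-1}]$. So taking $q$-expansions maps the ring
\[
R:=\Z\big[B,C,\psi_2^{-1},\dotsc,\psi_{N-1}^{-1}\big]/(\psi_N)
\]
into $\mathcal O[\delta^{-1}]$.

The scheme $\operatorname{Spec}R$ classifies Weierstrass cubics, possibly singular, with a smooth $N$-torsion point of exact order $N$ in every fibre \cite{Jin,Streng}. No cuspidal cubic occurs, as $N$ is not prime. Over $\Z[\frac1N]$ we thus have the open part of the Deligne--Rapoport model of $X_1(N)$ \cite{DR} on which the curve is smooth or nodal. In particular $\operatorname{Spec}(R\otimes\C)=Y_1(N)\cup Z$. In characteristic $p\mid N$ no nodal cubic occurs either. Dividing by the marked point then identifies the fibre with the moduli curve of elliptic curves with an embedding of $\boldsymbol\mu_N$. In all cases the fibres are smooth irreducible curves; see \cite[Sections 8 and 9]{DI} and \cite[Chapter 12]{KM}. Since $C=-q+\dotsb$ is non-constant, $R/pR\to\mathbb F_p((q))$ is injective for every prime $p$.

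Now let $g\in\cA$. Then $g\in R\otimes\C$, and $g$ has rational coefficients, so some positive integer multiple of $g$ lies in the image of $R$. Injectivity modulo each prime shows that $g$ itself lies in this image. By \eqref{EqSaturate}, $g\in\mathcal O$. The last claim holds because the values of the generators at the cusps of $Z$ are the Galois conjugates of their values at $0$.
\end{proof}

\begin{proposition}\label{PropBounded}
For every $g\in\cA$ there is an integer $K$ with $K\pm g\in\cC$.
\end{proposition}
\begin{proof}
Let $\lambda^*:=16\lambda(N\tau/4)\in\cA$. Both $\lambda^*$ and $1-\lambda^*=1/W(N\tau/4)$ lie in $\cC$. We claim that $\lambda^*$ and the $\rho_{a,b,c}$ give a closed embedding of $X^\circ$ into affine space. By \eqref{EqTate} they embed $Y_1(N)\cup Z$, and the only zero of $\delta$ on $X^\circ$ is a simple zero at $\infty$. It remains to see that every other cusp $\frac hk$ is a pole of one of these functions.

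Let $d=\gcd(k,N)>1$, and let $\|\cdot\|$ be the distance to the nearest integer. After a common affine change, $\wp_a$ has valuation $\|ah/d\|$ in $\mathsf q$ if this number is less than $\frac12$, and valuation at least $\frac12$ otherwise. If $d<\frac N2$, then $\rho_{1,d,d+1}$ has a pole. If $d=\frac N2$, then $\frac{Nh}{4k}$ has denominator $2$ modulo $4$, so $\lambda^*$ has a pole. If $d=N$ and the cusp is not $\infty$, then $bh\equiv\pm1\pmod N$ for some $1<b<\frac N2$, and $\rho_{1,b,N/2}$ has a pole. This proves the claim.

So $\lambda^*$ and the $\rho_{a,b,c}$ generate the ring of $X^\circ$ over $\C$, and hence they generate $\cA\otimes\Q$ over $\Q$. Let $T:=\Q_{\ge0}\cdot(\cC\cap\cA)$. The elements $g$ with $K\pm g\in T$ for some $K$ form a $\Q$-algebra, because
\[
2(KK'\pm gg')=(K+g)(K'\pm g')+(K-g)(K'\mp g').
\]
This algebra contains the generators, so it is $\cA\otimes\Q$.

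If $u\in\cU\cap\cA$, then $D(K-u)\in\cC$ for some positive integers $D$ and $K$. Hence $DK-u=D(K-u)+(D-1)u\in\cC$. Proposition \ref{PropGenerate} completes the proof.
\end{proof}

\begin{corollary}\label{CorLeading}
Suppose $g\in\cA$ is regular at all odd cusps and $g(0)>0$. Then there are a dyadic rational $c>0$ and a modular function $\phi\in\cC\cap\Z[[q]]$, regular at all odd cusps, with $g(0)=\phi(0)+c$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{LemKrivine} to $T\subset\cA\otimes\Q$. The compact set is a subset $\mathcal K$ of $X^\circ$ on which $1/W\ge0$ and $0\le\rho_{a,b,c}\le1$. A zero of $1/W$ on $\mathcal K$ lies in $Z$. At such a cusp the inequalities $0\le\rho_{1,b,N/2}\le1$ force $\csc^2(\pi s/N)$ to be the largest of the numbers $\csc^2(\pi bs/N)$, so the cusp is $0$.

By compactness, $g+K/W-c$ is positive on $\mathcal K$ for some integer $K$ and some dyadic $c>0$. Thus $D(g+K/W-c)\in\cC$ for some integer $D\ge1$. We obtain $\phi$ by multiplying this by $\varphi(D\tau)^2/\varphi^2$, which is regular at odd cusps and takes the value $1/D$ at $0$.
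\end{proof}

\section{Dissections of Modular Functions}

Fix a multiple $N$ of $24$ and a number $L\ge1$. For an integer $a\ge1$, let $\cR_a$ be the group of modular functions on $\Gamma_1(N)$ that are holomorphic on $\mathcal H$, lie in $\Z[[q]]$, and have pole order at most $\frac a4$ at odd cusps and at most $L$ at even cusps. For $g\in\cR_a$ we have $g/W^a\in\cA$, and we let $\ell_a(g)$ be the value of this quotient at $0$. For $e\in\{0,1\}$ we set
\[
\cR_a^e:=\big\{g\in\cR_a:\ g/(\lambda^eW^{a-1})\in\cA\big\}.
\]

\begin{lemma}\label{LemPoles}
Suppose $a\ge L+2$ and $g\in\cR_a$. Then $T_\epsilon g\in\cR_{2a+\epsilon}$ and $\ell_{2a+\epsilon}(T_\epsilon g)=2^{4a+2\epsilon-1}\ell_a(g)$. If $\ell_a(g)=0$ and $2^{|w|}\ge N$, then $T_wg\in\cR^0_{a(w)}$.
\end{lemma}
\begin{proof}
With $F=x^{-\epsilon}g$ we have $2T_\epsilon g=F(\frac\tau2)+F(\frac{\tau+1}2)$. Let $r$ have denominator $k$. If $k$ is even, then $\frac r2$ and $\frac{r+1}2$ both have denominator $2k$. If $k$ is odd, then their denominators are $k$ and $2k$ in some order. By \eqref{EqGrowth}, a point with denominator $k$ contributes twice the pole order of $F$, which is at most $\frac{2a+\epsilon}4$. A point with denominator $2k$ contributes half the pole order of $F$, which is at most $\frac{L+1}2\le\min(L,\frac{2a-1}4)$. Also $F=O(q^{-1})$, so $T_\epsilon g\in\Z[[q]]$. This proves the first claim.

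The second claim follows from $W(\frac\tau2)\sim16W^2$ and $1/x(\frac\tau2)\sim4W$ at the cusp $0$.

If $\ell_a(g)=0$, then $g/W^a$ vanishes on $Z$ to order at least $\frac1N$, by Proposition \ref{PropGenerate}. The computation above shows that each letter doubles this lower bound until it reaches $\frac14$.
\end{proof}

To keep integer multiplicities we must also control denominators at other cusps. Let $\cI_s$ be the set of modular functions $F$ on $\Gamma_1(N)$ such that $F|\gamma$ has algebraic integer coefficients for all $\gamma\in\Gamma_0(2^s)$.

\begin{lemma}\label{LemDenominators}
For $g\in\cR_a$ there is an integer $M\ge1$ with $MT_wg\in\cI_2$ for all words $w$.
\end{lemma}
\begin{proof}
Write $N=2^\sigma N'$ with $N'$ odd. Let $s\ge2$, and let $\gamma\in\Gamma_0(2^s)$ have bottom row $(c,d)$. Moving $\gamma$ past the matrices $\begin{psmallmatrix}1&u\\0&2\end{psmallmatrix}$ gives
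\[
2\,(UF)|\gamma=(F|\gamma_0)\left(\tfrac\tau2\right)+(F|\gamma_1)\left(\tfrac{\tau+N'}2\right),
\]
where $\gamma_0,\gamma_1\in\mathrm{SL}_2(\Z)$ have bottom rows $(2c,d)$ and $(2c,d-cN')$. Since $x$ is invariant under $\Gamma_0(8)$, we get $2T_\epsilon\cI_{s+1}\subset\cI_s$.

If $s=\sigma$, the two rows agree modulo $N$. Then $F|\gamma_0=F|\gamma_1$, and this is a series in $q^{1/N'}$. The right side above is twice its even part, so $T_\epsilon\cI_\sigma\subset\cI_\sigma$.

The expansions of $g$ at the cusps have bounded denominators, say $M_0g\in\cI_2$. We may take $M=2^\sigma M_0$.
\end{proof}

\begin{lemma}\label{LemDominate}
Let $g\in\cR_a$ and $e\in\{0,1\}$. If $w$ is sufficiently long, $b=a(w)$, and $T_wg\in\cR_b^e$, then $T_wg+K\lambda^eW^{b-1}\in\cP$ for some integer $K\ge0$.
\end{lemma}
\begin{proof}
Take $M$ from Lemma \ref{LemDenominators}. Put $V_b:=\{F\in\cR^e_b:MF\in\cI_2\}$ and $z:=\lambda W$. Multiplication by $1$ and by $z$ maps $V_b$ to $V_{b+1}$. This makes $\bigoplus V_b$ a graded module over a polynomial ring over $\Z$ in two variables. We show it is finitely generated.

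Choose a basis $f_1,\dotsc,f_n$ of the function field of $X_1(N)$ over $\C(z)$, holomorphic on $\mathcal H$ and with rational coefficients. The function $\lambda W^2=\Delta(2\tau)/\Delta$ vanishes at all even cusps. Multiplying by a power of it and by an integer, we may assume that each $f_j$ lies in $\cI_2$ and vanishes to order at least $L$ at even cusps. For $F\in V_b$, the trace of $MFf_j$ to $X_0(4)$ is then a polynomial in $z=q+\dotsb$. It has degree at most $b+O(1)$ and coefficients in $\Z[\exp(2\pi i/N)]$. These traces determine $F$. So $\bigoplus V_b$ embeds in a finitely generated module over a Noetherian ring.

Hence there is $b_0\ge2$ such that $V_b=\sum_{i\le b-b_0}z^iV_{b_0}$ for $b\ge b_0$, and the group $V_{b_0}$ has finitely many generators $v$. Using $1=W-16z$, we may write any element of $V_b$ as an integer combination of the functions $\lambda^iW^{b-b_0}v$ with $0\le i\le b-b_0$.

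By Proposition \ref{PropBounded}, there is $K_0$ with $K_0\lambda^eW^{b_0-1}\pm v\in\cC$ for all $v$. Since $\lambda^iW^{b-b_0}\in\eta^{-4(b-b_0)}\cP$, Lemma \ref{LemClosure} gives
\[
K_0\lambda^{e+i}W^{b-1}\pm\lambda^iW^{b-b_0}v\in\cP
\]
for all large $b$ and all $0\le i\le b-b_0$. By \eqref{EqMonotone} we may replace $\lambda^{e+i}$ by $\lambda^e$. As $T_wg\in V_b$, the lemma follows.
\end{proof}

\begin{proposition}\label{PropCore}
Suppose $a\ge L+2$, and $F\in\cR_a$ has non-negative coefficients and $\ell_a(F)>0$. Then $F/\eta^{20}\in\cP$.
\end{proposition}
\begin{proof}
It is enough to show that every infinite word has a prefix $w$ with $T_wF\in\cP$. Indeed, the $T_\epsilon$ preserve $\cP$, so by K\H{o}nig's lemma all words of some length $n$ then have this property, and \eqref{EqDissect} applies.

Apply Corollary \ref{CorLeading} to $F/W^a$ to get $\phi$ and $c$. Take a long prefix $w$ of the given word, containing all of its ones if there are finitely many. Put $b=a(w)$. By Lemma \ref{LemPoles}, $T_wF\in\cR_b$ and $\ell_b(T_wF)=2^j\ell_a(F)$, where $b$ and $j$ grow with $|w|$.

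Enlarge $N$ and $L$, independently of $w$, so that $\phi$ has level $N$ and pole order at most $L$ at even cusps. If $w$ is long enough, then $b\ge L+2$, $2^jc\in\Z$, and $\phi\lambda W^b\in\cP$. Let $c_0\ge0$ be the constant term of $T_wF$, and define $g$ by
\[
T_wF=c_0+2^j\phi\lambda W^b+2^jc\,\lambda W^b+g .
\]
Then $g\in\cR_b$, $\ell_b(g)=0$, and $g=O(q)$.

Let $w'$ be a long block of the letters following $w$, and put $b'=b(w')$. If the word has infinitely many ones, choose $w'$ to end in $1$ and put $e=0$. Otherwise $w'$ consists of zeros, so $T_{w'}g=O(q)$, and we put $e=1$. In both cases Lemma \ref{LemPoles} gives $T_{w'}g\in\cR^e_{b'}$. By Lemma \ref{LemDominate}, $T_{w'}g+K\lambda^eW^{b'-1}\in\cP$ for some $K$.

In \eqref{EqStep} with $i=1$, the term $l=1$ always occurs, and the term $l=0$ occurs when $\epsilon=1$. Thus $T_{w'}(\lambda W^b)-\lambda^eW^{b'}\in\cP$. Altogether,
\[
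T_{ww'}F-\big(\lambda^eW^{b'}-K\lambda^eW^{b'-1}\big)\in\cP .
\]
Proposition \ref{PropGain}, applied to the rest of the word, finishes the proof.
\end{proof}

\section{Identities Relevant to Mock Theta Functions}

In this section all mock theta functions have rational coefficients. We say $f$ has \emph{level} $N$, where $8\mid N$, if $\widehat f/\varphi$ is invariant under $\Gamma_1(N)$. Every mock theta function has a level after rescaling. The pole orders of $f$ then lie in $\frac1N\Z$. The part $f_{r,M}$ of $f$ with exponents $r$ modulo $M$ has level $(NM)^2$, and the operator $U_p$ preserves the level when $p\mid N$.

\begin{lemma}\label{LemGalois}
Suppose $f$ has level $N$. If $\frac hk$ is reduced and $d=\gcd(k,N)$, then $\omega(f,\frac hk)=\omega(f,\frac hd)$.
\end{lemma}
\begin{proof}
First let $f$ be modular, and put $F=f/\varphi$. Choose $s$ prime to $N$ with $k\equiv sd\pmod N$. Let $\gamma$ have first column $(h,k)$. Since $F$ has rational coefficients, the automorphism of the $N$th cyclotomic field raising roots of unity to the power $s$ sends $F|\gamma$ to $F|\gamma'$, where $\gamma'$ has first column $(h,d)$ modulo $N$ \cite[Chapter 6]{Shimura}. So $F$ has the same order at both cusps, as does $\varphi$.

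In general we remove the non-holomorphic part with a Hecke operator, as in \cite{BrO}. Let $p$ be a prime congruent to $1$ modulo a sufficiently divisible multiple of $N$. The operator $T(p^2)$ acts on coefficients by
\[
c(n)\mapsto c(p^2n)+p^{-1}\left(\tfrac np\right)c(n)+p^{-1}c(n/p^2),
\]
and it multiplies each $S_{t,r,M}$ in $\widehat f$ by $1+p^{-1}$. Thus $g:=\widehat f|T(p^2)-(1+p^{-1})\widehat f$ is a modular form of level $N$ with rational coefficients. It suffices to show that $\omega(g,\frac hk)=p^2\omega(f,\frac hk)$ at every cusp.

The operator is a sum over primitive integer matrices $A$ of determinant $p^2$, congruent to $\begin{psmallmatrix}1&*\\0&1\end{psmallmatrix}$ modulo $N$. Such an $A$ sends the column $(h,k)$ to $n$ times a primitive column, with $n\in\{1,p,p^2\}$. The new cusp is $\Gamma_1(N)$-equivalent to $\frac hk$, so the corresponding term has pole order $n^2p^{-2}\omega(f,\frac hk)$. Exactly one term has $n=p^2$, namely the one whose rows span the lattice of vectors orthogonal to $(h,k)$ modulo $p^2$. The claim follows.
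\end{proof}

The permutation of progressions in the next lemma is familiar from the study of partition congruences \cite{Radu}.

\begin{lemma}\label{LemSquares}
Suppose $f$ has level $N$, $M$ divides a power of $N$, and $v$ is a positive integer with $v\equiv1\pmod N$. Then $\omega(f_{v^2r,M})=\omega(f_{r,M})$.
\end{lemma}
\begin{proof}
Choose $\gamma=\begin{psmallmatrix}a&b\\(NM)^2&v\end{psmallmatrix}\in\Gamma_1(N)$. For $u\in\Z$, the matrix
\[
\begin{pmatrix}1&u/M\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-uv^2/M\\0&1\end{pmatrix}
\]
lies in $\Gamma_1(N)$. Its lower left entry is a square, so its theta multiplier is trivial. Hence $\gamma$ sends $\widehat f(\tau+\frac uM)$ to $\widehat f(\tau+\frac{uv^2}M)$, and so $\widehat f_{v^2r,M}|\gamma=\widehat f_{r,M}$. Therefore $\omega(f_{r,M})=\omega(f_{v^2r,M},\frac bv)$. Since $v$ is prime to $NM$, Lemma \ref{LemGalois} completes the proof.
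\end{proof}

We call $f$ \emph{dominant} if its exponents lie in one class modulo $1$, $\omega(f)$ is a positive integer, and $\omega(f,r)\le\omega(f)$ for all $r\in\Q$.

\begin{proposition}\label{PropPieces}
Suppose the mock theta function $f$ has only finitely many negative coefficients. Then its exponents can be split into finitely many arithmetic progressions so that each corresponding part of $f$ is either a holomorphic modular form or a rescaled dominant mock theta function.
\end{proposition}
\begin{proof}
We may assume $f$ has level $N$. By \eqref{EqGrowth} and the hypothesis on signs, every part $F$ of $f$ satisfies $\omega(F,\frac hk)\le k^2\omega(F)$. For the same reason, $\omega$ of a sum of parts is the maximum of their values of $\omega$.

Fix $\xi\in\prod_{p\mid N}\Z_p$. We first show that the non-increasing sequence $\omega(f_{\xi,N^s})$ is eventually constant. Let $D$ be the product of the primes $p\mid N$ with $\xi_p=0$, and let $E$ be the product of the other primes dividing $N$. For $p\mid E$ the set $(1+N\Z_p)^2\xi_p$ is open in $\Z_p$. So there is $s_0$ such that, for all $u\ge0$ and $s\ge s_0$, the class of $\xi$ modulo $D^uE^{s_0}$ is a union of classes $v^2\xi$ modulo $D^uE^s$ with $v\equiv1\pmod N$. By Lemma \ref{LemSquares},
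\[
\omega(f_{\xi,D^uE^s})=\omega(H_{0,D^u}),\qquad\mbox{where }H:=f_{\xi,E^{s_0}}.
\]

Let $p\mid D$. If $p\mid k$, then all the points $(\frac hk+j)/p$ have denominator $pk$. By \eqref{EqGrowth}, $U_p$ divides by at least $p$ the largest pole order at cusps with denominator divisible by $p$. The pole orders lie in a fixed discrete set, so a power of $U_p$ removes these poles. The operators $U_{p'}$ do not bring them back. Thus for large $u$ the function $G:=U_D^uH$ has no pole at $\frac jD$ when $D\nmid j$. Since $G_{0,D}=\frac1D\sum_{j=0}^{D-1}G(\tau+\frac jD)$, we get $\omega(G_{0,D})=\omega(G)$. So $\omega(H_{0,D^u})$ is eventually constant, and hence so is $\omega(f_{\xi,N^s})$.

Let $F=f_{\xi,N^s}$ attain the limiting value $\omega_0$. If $\omega_0=0$, then $F$ has no poles. By the Bruinier--Funke pairing \cite[Proposition 3.5]{BF} its shadow is zero, so $F$ is a holomorphic modular form.

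If $\omega_0>0$, let $M\ge N^s$ be a power of $N$ that is a level of $F$, and put $J:=M\omega_0\in\Z$. For $d=\gcd(k,M)$, Lemma \ref{LemGalois} gives
\[
\omega\left(F,\tfrac hk\right)=\omega\left(F,\tfrac hd\right)\le d^2\omega_0 .
\]
The right side is the order of vanishing of $\Delta(M\tau)^J$ at $\frac hk$. So $F\Delta(M\tau)^J$ grows subexponentially at every rational number. The same holds for its translates by multiples of $\frac1M$, and hence for $f_{\xi,M}\Delta(M\tau)^J$. Therefore $f_{\xi,M}(\tau/M)$ has pole order at most $J$ everywhere and exactly $M\omega_0=J$ at $0$. It is dominant.

Each $\xi$ thus lies in a suitable class modulo a power of $N$. Any two such classes are nested or disjoint, so compactness gives the proposition.
\end{proof}

Proposition \ref{PropCore} costs a factor $\eta^{-20}$. The next lemma lets us set such a factor aside in advance.

\begin{lemma}\label{LemReserve}
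Suppose $f$ is a dominant modular form with non-negative coefficients, and let $B\ge1$ be an integer. Then $f\eta_M^B$ has non-negative coefficients for all large integers $M$.
\end{lemma}
\begin{proof}
Write $(q;q)_\infty f=q^\alpha\sum_{i\ge0}b(i)q^i$. By Lemma \ref{LemCircle} applied to $f\eta$, there is $i_0$ with $b(i)\ge i^2$ for $i>i_0$. Let $\sum h(n)q^n:=(q^M;q^M)_\infty^B/(q;q)_\infty$. For $M\ge B$ we have $h(n)\ge0$, because $(q^M;q^M)^M_\infty/(q;q)_\infty$ counts $M$-cores \cite{GKS}. Logarithmic differentiation gives
\[
nh(n)\le\sum_{i\ge1}\sigma_1(i)h(n-i)\le\sum_{i\ge1}i^2h(n-i).
\]
Fix $n>i_0$. Put $h^*:=\max_{0\le i\le i_0}h(n-i)$ and $\Sigma:=\sum_{i>i_0}i^2h(n-i)$. The last inequality, used where the maximum is attained, gives $(n-i_0)h^*\le i_0^3h^*+\Sigma$. Hence
\[
\sum_{i\ge0}b(i)h(n-i)\ge\Sigma-h^*\sum_{i\le i_0}|b(i)|\ge h^*\Big(n-i_0-i_0^3-\sum_{i\le i_0}|b(i)|\Big).
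\]
This is non-negative for $n\ge n_0$, where $n_0$ does not depend on $M$. For $n<M$ the left side is a coefficient of $f$. So any $M\ge\max(B,n_0)$ will do.
\end{proof}

\begin{proposition}\label{PropModular}
A dominant modular form $f$ of weight $\frac12$ with non-negative integer coefficients is a finite sum of positive products.
\end{proposition}
\begin{proof}
Let $J=\omega(f)$, and take $M\ge4$ as in Lemma \ref{LemReserve} with $B=76$. Split the exponents of $f$ into $M$ classes modulo $M$. Let $g$ be one of the parts, with $\tau$ replaced by $\tau/M$. Then $g\eta^{76}$ has non-negative coefficients, and it suffices to show that $g\in\cP$.

The form $f\Delta(M\tau)^{JM}$ has no poles, so $g$ has pole order at most $JM$ everywhere. By \eqref{EqGrowth}, $f$ grows faster at $0$ than at $\frac jM$ for $M\nmid j$, so $\omega(g)=JM$. By \eqref{EqMonomial} we can choose a theta series $\theta\in\cP$ such that the modular function
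\[
F:=\frac{g\,\Delta\,\theta}{\varphi^{26}}=g\eta^{76}\cdot\theta\cdot\frac1{(\varphi\eta^2)^{26}}
\]
lies in $\Z[[q]]$. By Lemma \ref{LemClosure} its coefficients are non-negative.

The function $\theta$ does not vanish at $0$. The function $\varphi$ vanishes only at even cusps, and there to order at most $\frac14$. So $F\in\cR_a$ for some $N$, with $a=4JM-4$ and $L=JM+6$, and $\ell_a(F)>0$. Proposition \ref{PropCore} now gives
\[
g=\frac F{\eta^{20}}\cdot\frac1{\theta\eta^2}\cdot\frac{\varphi^{26}}{\eta^2}\in\cP .\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{ThmMain} and \ref{ThmEventual}}

\begin{proof}
The series in Theorem \ref{ThmMain} have non-negative coefficients, so we need only produce the formulas. By Proposition \ref{PropPieces} we may assume $f$ is a holomorphic modular form or is dominant.

In the first case, the theorem of Serre and Stark \cite{SS} gives
\[
f=\sum_t\sum_{n\in\Z}\chi_t(n)q^{tn^2},
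\]
where the finitely many $t$ lie in distinct square classes and each $\chi_t$ is even and periodic. For $n\ge1$ the number $2\chi_t(n)$ is a coefficient of $f$. By periodicity, $2\chi_t(n)$ is a non-negative integer for every $n$. Split $n$ into classes modulo a period, combine the classes $\pm r$, and use $\theta_{0,m}=2\theta_{m,3m}$. This writes $f$ as a sum of series $\theta_{a,b}$ and $\frac12\theta_{a,a}$. Together with Proposition \ref{PropModular}, this proves Theorem \ref{ThmMain} for all modular forms of weight $\frac12$.

Now let $f$ be dominant, with exponents in $\alpha+\Z$. By Lemma \ref{LemCircle}, the coefficient of $q^\nu$ in $f$ exceeds $\exp(\sqrt\nu)$ for all large $\nu\in\alpha+\Z$. We shall subtract from $f^+$ positive series that are much smaller than this and leave a modular form.

Let $M$ be a large multiple of a suitable fixed integer. Refine the progressions in $\widehat f-f$ to the modulus $M$, and use $S_{t,-r,M}=-S_{t,r,M}$ to remove negative signs. Since $f$ is integral, we obtain
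\[
\widehat f=f+\sum_iS_{t_i,r_i,M},
\]
a sum of $O(M)$ terms with repetitions allowed. The $t_i$ lie in a finite set independent of $M$. We may assume that $0<r_i<M$, $2r_i\ne M$, $d_i:=t_iM\in\Z$, and $-t_ir_i^2\in\alpha+\Z$. Set
\[
h_i:=W(d_i\tau)\,\mu_{t_i,r_i,M}+16(\lambda W)(d_i\tau)\,\mu_{t_i,M-r_i,M}.
\]
By \eqref{EqLanden}, the difference
\[
h_i-\mu_{t_i,r_i,M}=16(\lambda W)(d_i\tau)\big(\mu_{t_i,r_i,M}+\mu_{t_i,M-r_i,M}\big)
\]
is modular. Hence $f-\sum h_i$ is modular.

Each $h_i$ is a sum of positive Appell sums. Indeed, with $d=d_i$ and the notation of \eqref{EqMu},
\[
W(d\tau)\frac{\Lambda_{a,b,m}}{\theta_{b,m-b}}
=\frac{\theta_{d,d}^4}{\eta_d\,\eta_{d,d}^2}\cdot\frac1{\theta_{b,m-b}\,\eta_d^2}\cdot\frac{\Lambda_{a,b,m}}{\eta_d},
\]
and the middle factor is a positive product by Lemma \ref{LemClosure}. For $\lambda W$ we replace $\theta_{d,d}$ by $\theta_{2d,6d}$.

By \eqref{EqMu}, $h_i$ is $q^{\nu_i}$ times a power series in $q^{d_i}$, where $\nu_i\in\alpha+\Z$ and $\nu_i\ge d_i$. By \eqref{EqLambda} and the product formulas, this power series is majorized by $K(q^{d_i};q^{d_i})_\infty^{-K}$ for an absolute constant $K$.

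Next write $f^+-f=\sum_jq^{n_j}$, again with repetitions. For large $M$, \eqref{EqMonomial} gives theta series $\theta$ and $\theta'$ with parameters in $M\Z$ and with leading exponents $n_j+\frac M{24}$ and $\frac M{12}-n_j$. Put
\[
P_j:=\frac{\theta\,\theta_{M,M}}{\eta_M},\qquad Q_j:=\frac{\theta'}{\eta_M^2},\qquad E_j:=P_j^2Q_j-2P_j+q^{n_j}.
\]
Then $E_j$ is a positive remainder, and $E_j-q^{n_j}$ is modular of weight $\frac12$. By \eqref{EqRemainder}, $E_j$ is majorized by $q^{n_j}\big((q^M;q^M)_\infty^{-K}-1\big)$ for an absolute constant $K$.

Therefore
\[
g:=f^+-\sum_ih_i-\sum_jE_j
\]
is a modular form of weight $\frac12$ with integer coefficients. There are constants $K_1,K_2>0$, independent of $M$, such that the coefficient of $q^\nu$ in $\sum h_i+\sum E_j$ is zero for $\nu<K_1M$ and is at most $K_2\nu\exp\big(K_2\sqrt{\nu/M}\big)$ otherwise. For large $M$ it follows that $g$ has non-negative coefficients. Theorem \ref{ThmMain} is already known for $g$, and this proves Theorem \ref{ThmEventual}. If $f=f^+$, there are no terms $E_j$, and we obtain Theorem \ref{ThmMain}.
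\end{proof}

\section{Rank Inequalities}

\begin{proof}[Proof of Theorem \ref{ThmRank}]
Let $R2(\zeta;q)$ be the generating function of partitions without repeated odd parts, with $\zeta=\exp(2\pi iu)$ marking the $M_2$-rank. In terms of Zwegers' function $\mu$ we have \cite{JS,JR}
\[
R2(\zeta;q)=i(1-\zeta)\big(\zeta^{-1}\mu(2u,-\tau;4\tau)-\mu(2u,\tau;4\tau)\big).
\]
Replacing $\mu$ by $\widetilde\mu$ shows that, for a root of unity $\zeta\ne1$, the series $q^{-\frac18}R2(\zeta;q)$ is a mock theta function with non-holomorphic part
\begin{equation}\label{EqShadow}
\frac{1-\zeta}2\sum_{n\text{ odd}}\left(\frac8n\right)\zeta^{-\frac{n+1}2}\sgn(n)\,\beta\left(\frac{n^2y}2\right)q^{-\frac{n^2}8}.
\end{equation}
At $\zeta=-1$ the poles of the two terms cancel, and the transformation laws hold by continuity.

Extend $c_r$ periodically to $\Z$. Since the $c_r$ sum to zero, the function $r\mapsto c_r$ is a linear combination of the functions $r\mapsto\zeta^r$ with $\zeta^m=1$ and $\zeta\neq1$. Hence $\sum_n\sum_{r=0}^{m-1}c_rN2(r,m,n)q^{n-\frac18}$ is a mock theta function. By \eqref{EqShadow} its non-holomorphic part is
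\[
\sum_{\substack{r\bmod 8m\\ r\text{ odd}}}\left(\frac8r\right)\left(c_{-\frac{r+1}2}-c_{-\frac{r-1}2}\right)S_{\frac18,r,8m}.
\]
So it is integral, and so is its restriction to a progression. It has no constant term, so the series $\frac12\theta_{t,t}$ cannot occur. Theorems \ref{ThmMain} and \ref{ThmEventual} now give the result.

For Dyson's rank the non-holomorphic part is, up to sign, \eqref{EqShadow} with $(\frac{12}n)$ in place of $(\frac8n)$ and $\tau$ replaced by $\tau/3$ \cite{BO,Zagier}. For the crank, with the usual convention at $n=1$, the function $q^{-\frac1{24}}(q;q)_\infty/(\zeta q,\zeta^{-1}q;q)_\infty$ is modular of weight $\frac12$ at each root of unity $\zeta\neq1$. The same argument applies to both.
\end{proof}

For example, \eqref{EqMao} holds for all $n\ge0$ by \cite{JR}. The difference of its two sides therefore counts the objects in a finite disjoint union of the families of vector partitions described in Section 2. The same is true for the other inequalities in \cite[Section 7]{JR}, in the ranges where they hold.

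\section{Remarks}

Our proof that the identities exist uses growth estimates. Once an identity is written down, none are needed to check it. The non-holomorphic parts of its two sides cancel by construction, so it reduces to an identity of modular forms, which the valence formula verifies. We have no useful bound on the number of terms, because Lemma \ref{LemKrivine} and several compactness arguments enter the proof. It would be interesting to find the shortest identity for \eqref{EqMao}.

Some restriction on the weight is necessary. Let $\chi(n)=\pm1$ for $n\equiv\pm1\pmod5$ and $\chi(n)=0$ otherwise. The weight $3$ Eisenstein series $E=\sum_{d,n\ge1}d^2\chi(n)q^{dn}$ has non-negative coefficients, since $\sum_{n\ge2}n^{-2}<1$. As $y\to0$,
\[
y^3E(iy)\to\tfrac1{500}\cot\left(\tfrac\pi5\right)\csc^2\left(\tfrac\pi5\right),
\]
and this number generates a cyclic quartic field. A sum of positive products with polynomial growth involves only theta series. For such a sum the limit would lie in a field generated by square roots of rational numbers. So no positive integer multiple of $E$ is a sum of positive products.

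Finally, our theorems do not cover the rank moments, which are also studied in \cite{JR}. Their generating functions involve derivatives of Appell--Lerch sums and mix several weights. We leave open whether every inequality among the moments has a positive formula.

\end{document}
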